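\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\TOT}{\Tot^{\partial}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\HH}{\mathbb H}
\renewcommand{\b}{\bullet}

\begin{document}

\title{Cosimplicial objects, cyclic polytopes and $n$-fold loop spaces.}
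\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McClure and Smith showed that an $E_n$ operad acts on the total space of a cosimplicial space with a $\Xi^n$-structure. We show that if the terms below degree $n$ are contractible and the structure satisfies a commutation condition, then this $E_n$ space is the $n$-fold loop space of an explicit mapping space. This extends the delooping theorem of Dwyer--Hess and Turchin from $n=2$ to all $n$. We also show that for $n\geq3$ no delooping of this kind works for arbitrary $\Xi^n$-structures.
\end{abstract}

\section{Introduction.}

A space with an action of the little $n$-cubes operad $\C_n$ becomes an $n$-fold loop space after group completion \cite{May}. McClure and Smith \cite[Theorem 9.1]{MS} found a combinatorial source of such actions. They constructed an operad $\D_n$, weakly equivalent to $\C_n$, which acts on $\Tot(X^\b)$ whenever the cosimplicial space $X^\b$ is a $\Xi^n$-algebra. Batanin and Berger \cite{BB} later described these algebras by means of the lattice path operad.

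For $n=2$ more is known. A $\Xi^2$-algebra is essentially a nonsymmetric operad $\O$ with multiplication. Dwyer and Hess \cite{DH} and Turchin \cite{T} proved that, if $\O(0)$ and $\O(1)$ are contractible, its homotopy totalization is the double loop space of the space of derived operad maps $\mathit{Ass}\to\O$. There are higher deloopings for infinitesimal bimodules over little cubes operads \cite{DT} and a triple delooping for certain diagrams indexed by planar trees \cite{DG}. For $\Xi^n$-algebras with $n\geq3$ the closest work we know is that of De Leger \cite{DL}. He conjectures an analog of one of the two fibration sequences behind the case $n=2$, and proves it for $n\leq3$. That sequence involves a single loop and does not identify the total space.

We ask whether the $E_n$ space of McClure and Smith is the $n$-fold loop space of a mapping space. The answer has three parts.
\begin{itemize}
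\item For each $n\geq2$ there is a notion of operad with multiplication whose compositions are indexed by subdivisions of $n$-dimensional cyclic polytopes. The total space of such an operad is the $n$-fold loop space of its space of multiplications, and likewise at each stage of the Tot tower (Theorem \ref{main}).
\item Call a $\Xi^n$-algebra \emph{unordered} if its operations do not depend on how vertices with the same image are ordered. Such an algebra is an operad of the above kind. If its terms below degree $n$ are contractible, the McClure--Smith action on its total space is equivalent to the action of $\C_n$ on the resulting loop space (Theorem \ref{compat}).
\item For $n\geq3$ the word ``unordered'' cannot simply be deleted, even if one chooses a different mapping space. No homotopy functor which preserves fiber sequences gives an $n$-fold delooping for all $\Xi^n$-algebras that are trivial below degree $n$ (Theorem \ref{nogo}).
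\end{itemize}

The main outside ingredient is the solution by Rambau and Santos \cite{RS} of the generalized Baues problem for cyclic polytopes. The idea of comparing towers built from a cellular resolution comes from \cite{T}. We also use the duality between regular subdivisions and piecewise linear convex functions. Kapranov, Kontsevich and Soibelman \cite{KKS} obtained $L_\infty$-algebras from regular subdivisions, and Li \cite{Li} studies $E_n$ enhancements of those algebras.

\begin{remark}
We use the following conventions. Spaces are compactly generated and $n\geq2$. An ordered set is a nonempty finite totally ordered set. We write $X^S$ for the value of $X^\b$ at $S$, and $X^m$ when $S=[m]=\{0,\dots,m\}$. The space of maps $\Delta^\b\to X^\b$ that commute with the cofaces is denoted by $\TOT(X^\b)$, and $\TOT_m(X^\b)$ is defined in the same way using degrees $\leq m$. For a cosimplicial space, $\TOT$ is a model of the homotopy limit \cite[Lemma 6.5.3.7]{HTT}. In particular $\Tot(X^\b)\to\TOT(X^\b)$ is a weak equivalence when $X^\b$ is Reedy fibrant.
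\end{remark}

The paper is arranged as follows. Section \ref{s2} introduces the operads and states the delooping theorem. The comparison map is built in Section \ref{s3} and shown to be an equivalence in Section \ref{s4}. Section \ref{s5} applies this to $\Xi^n$-algebras, and Sections \ref{s6} and \ref{s7} compare the two $E_n$ actions. Sections \ref{s8} and \ref{s9} contain the negative result; they need only the notation from the start of Section \ref{s5}.

\section{Operads modeled on cyclic polytopes.}\label{s2}

Dissections of an $(m+1)$-gon are dual to planar trees with $m$ leaves. So the part of a nonsymmetric operad in arities $\geq2$ is a rule for composing along dissections of polygons. We replace polygons by cyclic polytopes.

Let $\nu(s)=(s,s^2,\dots,s^n)$, and for $\xi\in\R^n$ let $p_\xi(s)=\langle\xi,\nu(s)\rangle$. A \emph{placement} of an ordered set $B$ is a strictly increasing map $t:B\to\R$. We call $B$ \emph{thick} if $|B|\geq n+1$. A \emph{subdivision} of a thick set $B$ is a polyhedral subdivision, without new vertices, of the convex hull of the points $\nu(t_b)$. We record it as the set of vertex sets of its $n$-dimensional polytopes, and call these its \emph{cells}.

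We recall some standard facts \cite[Chapters 4 and 6]{DRS}. The points $\nu(t_b)$ are in convex position and any $n+1$ of them are affinely independent. The Radon partition of $n+2$ of them is the alternating one. The poset $\Sub(B)$ of subdivisions, with finer ones smaller, does not depend on $t$. Since proper faces of cells are simplices, cells can be subdivided independently:
\begin{equation}\label{prod}
\Sub(B)_{\leq\sigma}\cong\prod_{A\in\sigma}\Sub(A).
\end{equation}

\begin{definition}
A \emph{polytope operad} (of dimension $n$) consists of spaces $\O^m$ for $m\geq n$ and maps
\[
\gamma_\sigma:\prod_{A\in\sigma}\O^A\to\O^m,\qquad\sigma\in\Sub([m]),
\]
where $\O^A=\O^{|A|-1}$. We require that the trivial subdivision act as the identity, and that $\gamma_{\sigma'}=\gamma_\sigma\circ\prod_A\gamma_{\sigma'|A}$ for $\sigma'\leq\sigma$. A \emph{multiplication} is a sequence of points $\mu\in\O^m$ with $\gamma_\sigma(\mu,\dots,\mu)=\mu$ for all $\sigma$.
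\end{definition}

By \eqref{prod} the realizations $W^B=|\Sub(B)|$ form a polytope operad $W$. The space $W^m$ is the cone on the realization $\partial W^m$ of the poset of nontrivial subdivisions. The theorem of Rambau and Santos \cite{RS} says that
\begin{equation}\label{baues}
\partial W^m\simeq S^{m-n-1}.
\end{equation}

\begin{definition}
The \emph{space of multiplications} $M(\O)$ is the space of maps of polytope operads $W\to\O$. The space $M_m(\O)$ is defined in the same way using degrees $\leq m$. A multiplication $\mu$ gives these spaces a basepoint, consisting of constant maps.
\end{definition}

A point of $M_{m-1}(\O)$ determines a map $|\Sub([m])_{\leq\sigma}|\to\O^m$ for each nontrivial $\sigma$. By associativity these glue to a map on $\partial W^m$. Hence $M_m(\O)\to M_{m-1}(\O)$ is a pullback of the fibration
\[
\Map(W^m,\O^m)\to\Map(\partial W^m,\O^m).
\]
Thus $W$ is a cellular resolution of the one-point operad, and $M(\O)$ is the space of derived maps from that operad to $\O$. For $n=2$ the $W^m$ are the associahedra.

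To define cofaces we use regular subdivisions. Given a placement $t$ of a thick set $B$, heights $\omega\in\R^B$, and $\xi\in\R^n$, let $A(\xi)$ be the set of $b$ that maximize $p_\xi(t_b)-\omega_b$. The thick sets $A(\xi)$ form a subdivision $\sigma(t,\omega)$. Each cell $A$ arises from a unique $\xi=\xi_A$, its \emph{slope}, which is found by interpolating $\omega$ at $n+1$ elements of $A$. Passing to limits in the defining inequalities gives:
\begin{equation}\label{semi}
\parbox{0.85\textwidth}{if $(t',\omega')$ is close to $(t,\omega)$ then $\sigma(t',\omega')\leq\sigma(t,\omega)$, and the slope of each cell is close to that of the cell containing it.}
\end{equation}

Let $\O$ have a multiplication. For $\tau\subset\sigma(t,\omega)$ define
\[
\gamma^t_\tau:\prod_{A\in\tau}\O^A\to\O^B
\]
by applying $\gamma_{\sigma(t,\omega)}$ with $\mu$ in the remaining cells. By \eqref{semi} this map is locally constant on the set of pairs $(t,\omega)$ with $\tau\subset\sigma(t,\omega)$. For fixed $t$ the permitted $\omega$ form a convex set, so the map does not depend on $\omega$.

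If $B\subset B'$, heights equal to $0$ on $B$ and $1$ elsewhere make $B$ a cell for every $t$. We therefore get a map $\O^B\to\O^{B'}$ independent of all choices. Its composite with $\gamma^t_\tau$ is the map $\gamma^t_\tau$ for $B'$, as one sees by extending $\omega$ to $B'$ by a large constant. In particular these maps are functorial. Put $\O^B=*$ when $B$ is not thick, mapping to $\mu$ in higher degrees. Then $\O^\b$ is a cosimplicial space without codegeneracies. For $n=2$ its cofaces are the usual Hochschild ones.

\begin{theorem}\label{main}
For polytope operads with multiplication there is a natural weak equivalence
\[
\Theta:\Omega^nM(\O)\to\TOT(\O^\b).
\]
It is the limit of natural weak equivalences $\Theta_m:\Omega^nM_m(\O)\to\TOT_m(\O^\b)$.
\end{theorem}

\section{The map $\Theta$.}\label{s3}

Let $I=[0,1]^n$, with interior $I^\circ$. We regard $\phi\in\Omega^nM(\O)$ as a map $\R^n\to M(\O)$ equal to $\mu$ outside $I^\circ$. The idea is to compose along a regular subdivision, using the multiplication $\phi(\xi_A)$ in the cell $A$. This requires some choices, and the following lemma will show that they form a contractible space.

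\begin{lemma}\label{proj}
Let $Y$ be a locally compact semialgebraic set and $Z$ a finite CW complex. For each $y\in Y$ let $Z_y$ be a contractible subcomplex. Suppose that for each cell $e$ the set $\{y\mid e\subset Z_y\}$ is closed and semialgebraic. Then the projection $\{(y,z)\mid z\in Z_y\}\to Y$ is a weak equivalence.
\end{lemma}

\begin{proof}
Every compact subset of $Y$ lies in a compact semialgebraic one, so we may assume $Y$ compact. Triangulate it so that the given sets are subcomplexes \cite[Theorem 9.2.1]{BCR}. On the interior of a simplex $\Sigma$ the complex $Z_y$ has a constant value $Z_\Sigma$, and on the boundary it contains $Z_\Sigma$. So the total space is built by attaching $\Sigma\times Z_\Sigma$ along $\partial\Sigma\times Z_\Sigma$. The gluing lemma finishes the proof by induction on skeleta.
\end{proof}

For a placement $t$ of an ordered set $B$, let $G_t(B)$ be the space of functions on $I$ of the form
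\[
g(\xi)=\max_{b\in B}\,(p_\xi(t_b)-\omega_b),
\]
normalized by a constant so that $g(0)=0$. Each $g$ is represented by the \emph{canonical heights} $\omega_b(g)=\max_{\xi\in I}(p_\xi(t_b)-g(\xi))$. These exhibit $G_t(B)$ as a compact semialgebraic retract of $\R^B$, by a retraction which is continuous in $t$.

For $\xi\in I^\circ$ the set $A(\xi)$ depends only on $g$, since the corresponding points $\nu(t_b)$ are the vertices of the subdifferential of $g$ at $\xi$. Let $\supp g$ be the union of these sets, and let $\tau(g)$ be the set of those that are thick. For $A\subset B$ we have $G_t(A)=\{g\in G_t(B)\mid\supp g\subset A\}$.

For an ordered set $S$ let $P(S)$ consist of the empty set and all subsets of subdivisions of $S$. Put $\tau'\leq\tau$ if, for each $A\in\tau$, the members of $\tau'$ contained in $A$ form a subdivision of $A$. Note that $P(B)\subset P(S)$ when $B\subset S$. A point $w\in|P(S)_{\leq\tau}|$ has a restriction $w|A\in W^A$ for each $A\in\tau$.

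\begin{definition}
For $\emptyset\neq B\subset B'\subset S$, let $H^S(B,B')$ be the space of triples $(t,g,w)$ in which $t$ is a placement of $B'$, $g\in G_t(B)$, and $w\in|P(S)_{\leq\tau(g)}|$. Define
\[
\ev:\Omega^nM(\O)\times H^S(B,B')\to\O^B,\qquad
\ev(\phi;t,g,w)=\gamma^t_{\tau(g)}\bigl((\phi(\xi_A)(w|A))_{A\in\tau(g)}\bigr).
\]
If $B$ is not thick this is the constant map.
\end{definition}

The map $\ev$ is compatible with enlarging $B$ or $S$, with shrinking $B'$, and with isomorphisms of ordered sets.

\begin{lemma}\label{H}
$H^S(B,B')$ is weakly contractible, and so is its subspace with any fixed $t$. The map $\ev$ is continuous.
\end{lemma}

\begin{proof}
The space of pairs $(t,g)$, with $t$ fixed or not, is a retract of a convex set. By \eqref{semi} we have $\tau(g')\leq\tau(g)$ for $(t',g')$ near $(t,g)$. So for each $\tau$ the condition $\tau\leq\tau(g)$ is closed, and Lemma \ref{proj} gives the first statement.

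For continuity, let $\sigma\in\Sub(B)$ and $\tau\subset\sigma$. Consider the triples for which $\sigma\leq\sigma(t,\omega(g))$, the cells in $\sigma\setminus\tau$ have slope outside $I^\circ$, and $w\in|P(S)_{\leq\tau}|$. Here a cell of $\sigma$ is given the slope of the cell containing it. These sets form a finite closed cover. Since each $\phi(\xi)$ is a map of operads, on such a set $\ev$ is obtained by applying $\gamma_\sigma$ to the points $\phi(\xi_A)(w|A)$ for $A\in\tau$ and $\mu$ for $A\notin\tau$. This formula is continuous.
\end{proof}

Let $\HH^S$ be the homotopy colimit of the spaces $H^S(B,B')$ over all pairs $B\subset B'$ in $S$. The indexing poset is the poset of intervals in the face poset of a simplex, which is contractible. So $\HH^S$ is weakly contractible. It is functorial for injections of ordered sets. By induction on degree we can therefore choose, once and for all, a map $\eta:\Delta^\b\to\HH^\b$ that commutes with cofaces. Define
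\[
\Theta(\phi)=\ev(\phi;\eta(-)).
\]
In degrees $\leq m$ this involves only the image of $\phi$ in $\Omega^nM_m(\O)$, so it defines $\Theta_m$ as well.

We shall also need a version with fixed placement. For finite nonempty $B\subset\mathbb N$ take $t_b=b$, write $G(B)=G_t(B)$, and let $H(B)$ be the part of $H^B(B,B)$ with this $t$.

\begin{lemma}\label{zeta}
There are maps $\zeta:\Delta^B\to H(B)$, compatible with inclusions in $\mathbb N$, such that $\ev(\phi;\zeta(-))$ is homotopic to $\Theta(\phi)$ through compatible families, continuously and naturally in $\phi$.
\end{lemma}

\begin{proof}
The part of $\HH^B$ in which all placements are $t_b=b$ is weakly contractible, so it receives a compatible family $\eta'$ of maps from $\Delta^B$. Let $\zeta$ be its projection to $H(B)$. The families $\eta'$ and $\eta$ are homotopic because each $\HH^B$ is weakly contractible.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{s4}

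Both sides are limits of towers of fibrations, so it suffices to prove by induction that $\Theta_m$ is a weak equivalence for all $\O$.

Put $K_m=(I/\partial I)\wedge(W^m/\partial W^m)$. By \eqref{baues}, $K_m\simeq S^m$. The fibers over the basepoints of
\begin{equation}\label{towers}
\Omega^nM_m(\O)\to\Omega^nM_{m-1}(\O)\quad\text{and}\quad\TOT_m(\O^\b)\to\TOT_{m-1}(\O^\b)
\end{equation}
are $\Map_*(K_m,\O^m)$ and $\Map_*(\Delta^m/\partial\Delta^m,\O^m)$. On these fibers $\Theta_m$ is composition with a map
\[
\kappa_m:\Delta^m/\partial\Delta^m\to K_m
\]
which does not depend on $\O$. This follows from naturality, applied to the operad with $K_m$ in degree $m$ and points elsewhere.

For $m=n$ we only have to show that $\kappa_n$ has degree $\pm1$. In this degree $\ev$ does not involve $w$. By Lemma \ref{zeta} and the contractibility of the spaces $G(B)$, we may compute $\kappa_n$ from any compatible family $\Delta^B\to G(B)$, $B\subset[n]$. Take the family which sends $u$ to the function with heights $-\log u_b$, omitting the terms with $u_b=0$. The slope of the cell $[n]$ is then a homeomorphism from the interior of $\Delta^n$ to $\R^n$. So $\kappa_n$ is homotopic to the collapse onto an embedded cube, and has degree $\pm1$.

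Now let $m>n$. We first show that $\kappa_m$ has degree $\pm1$. Let $Y$ be a topological abelian group of type $K(\mathbb Z,m+1)$. Put $\O^{m-1}=\O^m=Y$ and $\O^p=0$ otherwise. Let $d^0:\O^{m-1}\to\O^m$ be the identity and let all other cofaces be zero. Let $\gamma_\sigma$ add the images of its inputs in $\O^B$. This is a polytope operad with multiplication $0$, and it induces the given cofaces. The space $\TOT_m(\O^\b)$ consists of the maps $\Delta^m\to Y$ that vanish on a horn, so it is contractible. Hence the connecting homomorphism
\[
\pi_2\TOT_{m-1}(\O^\b)\to\pi_1\Omega^mY=\mathbb Z
\]
is onto. Since $\Theta_{m-1}$ is a weak equivalence, naturality of connecting homomorphisms shows that $\kappa_m^*:\mathbb Z\to\mathbb Z$ is onto, as required.

It remains to compare the other fibers in \eqref{towers}. Both towers preserve weak equivalences, so after passing to realized singular complexes we may assume that the $\O^p$ are CW complexes. Since $n\geq2$, the spaces $S^n\wedge W^p_+$ and $\Delta^p/\mathrm{sk}_{n-1}\Delta^p$ are simply connected. So neither tower changes if each $\O^p$ is replaced by the universal cover of the component of $\mu$. We may thus assume that $Y=\O^m$ is simply connected.

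A point $\phi\in\Omega^nM_{m-1}(\O)$ determines maps $\partial I\times W^m\cup I\times\partial W^m\to Y$ and $\partial\Delta^m\to Y$. Let $Y'$ and $Y''$ be obtained from $Y$ by attaching $I\times W^m$ and $\Delta^m$ along them. The fibers over $\phi$ and $\Theta_{m-1}(\phi)$ are the spaces of retractions of $Y'$ and $Y''$ onto $Y$. If we replace $\O^m$ by $Y'$ and the higher terms by points, then $\phi$ has a tautological extension. Applying $\Theta_m$ to it gives a map $j:Y''\to Y'$ under $Y$. By naturality the map of fibers is composition with $j$. The map $Y''/Y\to Y'/Y$ is $\kappa_m$, so $j$ is a homology isomorphism of simply connected spaces of CW type. Since both inclusions of $Y$ are cofibrations, $j$ is a homotopy equivalence under $Y$. Hence the fibers are equivalent.\qed

\section{A delooping of Tot for unordered $\Xi^n$-algebras.}\label{s5}

We use the description of $\Xi^n$-algebras in \cite[Proposition 9.8]{MS}, in the notation of \cite{BB}. A map $f:T\to\{1,\dots,k\}$ together with an order-preserving map $h:T\to[m]$ is written as a \emph{word}: the sequence of values of $f$, divided by $m$ bars into the \emph{blocks} $h^{-1}(0),\dots,h^{-1}(m)$. We assume that every letter occurs. The \emph{shape} of a word is obtained by erasing the bars and merging consecutive equal letters. The complexity of a pair of letters is the number of changes between them after all other letters are deleted. The \emph{complexity} of the word is the maximum over all pairs.

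In a $\Xi^n$-algebra each word of complexity $\leq n$ gives an operation
\[
h_*\langle f\rangle:\prod_iX^{f^{-1}(i)}\to X^m.
\]
These operations are compatible with renaming letters and with substitution, where $\alpha\circ_a\beta$ is obtained by putting the successive blocks of $\beta$ in place of the successive occurrences of $a$. Words in one letter give the cosimplicial maps, and words with no letters give basepoints $\mu\in X^m$. When $X^\emptyset$ is a point this is the whole structure. We write $h_i$ for the restriction of $h$ to $f^{-1}(i)$.

\begin{definition}
A $\Xi^n$-algebra is \emph{unordered} if any two words of complexity $\leq n$ with the same maps $h_1,\dots,h_k$ give the same operation.
\end{definition}

Call subsets $A_1,\dots,A_k$ of $S$ \emph{admissible} if they are the images of the $h_i$ for a word of complexity $\leq n$. By deleting letters we can make the $h_i$ injective. In an unordered algebra an admissible family therefore has a well-defined \emph{product} $\prod X^{A_i}\to X^S$. Admissibility and products are compatible with passing to subsets, with order-preserving maps, and with substitution, and a factor $\mu$ may be omitted. Every operation is the product of the elements $h_{i*}x_i\in X^{\operatorname{im}h_i}$, since by repeating letters in a word with injective $h_i$ we can obtain any maps with the same images.

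\begin{lemma}\label{lift}
The cells of a subdivision of $S$ are admissible.
\end{lemma}

\begin{proof}
Two distinct cells $A,A'$ admit no strictly increasing sequence of $n+2$ elements lying alternately in $A$ and $A'$. Otherwise the Radon point of the sequence would lie in their common face. That face would then contain all $n+2$ points, but it is a simplex.

Take $S=[m]$. We must order the cells containing a given $v$. List the other elements as $v-1,\dots,0,v+1,\dots,m$. For two cells containing $v$, let $s$ be the first element of the list lying in just one of them, say in $A$. Put $A$ on the side facing $s$ if the cells have an even number of common elements strictly between $s$ and $v$, and on the other side if not. This is a lexicographic order in which each comparison depends only on earlier entries, so it is total. These orders define a word.

Restrict the word to two cells $A,A'$, and let $s_0$ be the least element lying in just one of them. If $v>s_0$ is common to both, the block at $v$ begins with the preceding letter. If $v<s_0$ is common to both, its block ends with the following letter. Consider the maximal runs of equal letters. Those after the run containing $s_0$ begin at distinct elements $>s_0$, and those before it end at distinct elements $<s_0$. This gives a strictly increasing alternating sequence with one term for each run. So there are at most $n+1$ runs.
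\end{proof}

Thus the terms of degree $\geq n$ of an unordered algebra form a polytope operad with multiplication $\mu$, whose cofaces are the given ones. Write $M(X^\b)$ for its space of multiplications.

\begin{theorem}\label{compat}
Let $X^\b$ be an unordered $\Xi^n$-algebra with $X^0,\dots,X^{n-1}$ weakly contractible.

{\rm(a)} $\Theta:\Omega^nM(X^\b)\to\TOT(X^\b)$ is a weak equivalence.

{\rm(b)} There are weak equivalences of operads $\C_n\leftarrow\E\to\D_n$, independent of $X^\b$, with the following property. If $X^\b$ is Reedy fibrant, then $\Omega^nM(X^\b)$ and $\Tot(X^\b)$ are joined by a natural chain of weak equivalences of $\E$-algebras.
\end{theorem}

\begin{proof}
Theorem \ref{main} identifies $\Omega^nM(X^\b)$ with the fiber of the fibration $\TOT(X^\b)\to\TOT_{n-1}(X^\b)$, whose base is weakly contractible. This gives (a). We prove (b) in Section \ref{s7}.
\end{proof}

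\begin{remark}
(a) The model $\Map_*(S^n_\b,Y)$ for $\Omega^nY$ in \cite[Section 11]{MS} is unordered. The value of an operation at a surjection $\varphi:S\to[n]$ is $x_i(\varphi h_i)$ if some $\varphi h_i$ is onto, and is the basepoint otherwise. So every $n$-fold loop space is the total space of an algebra as in the theorem.

(b) Every nonsymmetric operad with multiplication gives a polytope operad of dimension $2$. So for $n=2$ the proof of (a) needs no unorderedness, and recovers the theorem of \cite{DH,T}.
\end{remark}

\section{An operad which maps to both $\C_n$ and $\D_n$.}\label{s6}

The link between little cubes and complexity is that two cubes determine a direction $v$, and the polynomial $p_v$ takes any value at most $n$ times. We combine this observation with Berger's cell decompositions \cite{Berger}.

For $v\in\R^n\setminus0$ and $b\in\mathbb N$, let $r$ be the order of vanishing of $p_v-p_v(b)$ at $b$. Let $\epsilon_b(v)$ be the alternating sequence of $r+1$ signs that begins with the sign of $p_v-p_v(b)$ just to the left of $b$. If $v$ is close to $v_0$ then $\epsilon_b(v)$ is a subsequence of $\epsilon_b(v_0)$.

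\begin{lemma}\label{delta}
For each $N$ there is an angle $0<\delta_N<\pi/2$ with the following property. Let $v\neq0$ and let $A,A'\subset[N]$ be nonempty. Suppose that for all $a\in A$ and $a'\in A'$ there is a vector $v'\neq0$, within angle $\delta_N$ of $v$, such that $p_{v'}(a)\geq p_{v'}(a')$. For $b=0,\dots,N$ in turn write $\epsilon_b(v)$ if $b\in A\cap A'$, write $+$ if $b\in A\setminus A'$, and write $-$ if $b\in A'\setminus A$. Then the resulting sequence changes sign at most $n$ times.
\end{lemma}

\begin{proof}
Each $v_0\in S^{n-1}$ has a neighborhood on which $\epsilon_b$ is a subsequence of $\epsilon_b(v_0)$ for all $b\in[N]$, and on which all strict inequalities among $p_{v_0}(0),\dots,p_{v_0}(N)$ persist. Choose $\delta_N$ so that every ball of that radius lies in one of these neighborhoods. For the resulting $v_0$ there is a constant $e$ such that $q=p_{v_0}-e$ is $\geq0$ on $A$ and $\leq0$ on $A'$. Split each real root of $q$ into nearby simple real roots. Apart from repetitions, our sequence is a subsequence of the sequence of signs of the new polynomial, which has degree $\leq n$.
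\end{proof}

We take the $\delta_N$ to be decreasing.

Let $F$ be the Fulton--MacPherson operad of $\R^n$ \cite[Chapter 5]{LV}. Each $F(k)$ is a compact semialgebraic manifold with boundary, whose interior is the configuration space $\Conf_k(\R^n)$ modulo translation and scaling. Every point is an iterated composite of interior points. The direction of $\xi_i-\xi_j$ extends to a semialgebraic map $z\mapsto z_{ij}\in S^{n-1}$. In a composite this direction comes from the inner factor if $i$ and $j$ belong to the same one, and from the outer factor otherwise.

For $k\geq1$ we have $\D_n(k)=\Tot(\Delta^\b)\times Z_k$, where $\Tot(\Delta^\b)$ is contractible \cite[Section 13]{MS}. The finite complex $Z_k$ has one open cell for each shape of complexity $\leq n$ in $k$ letters. A point of that cell assigns positive weights to the occurrences, with total weight $1$ for each letter.

For $z\in F(k)$ let $Z(b,z)\subset Z_k$ consist of the cells in which, for all $i\neq j$, the shape of the $\{i,j\}$-part is a subsequence of $\epsilon_b(z_{ij})$, reading $i$ as $+$ and $j$ as $-$. The relation ``$\epsilon_b(z_{ij})$ begins with $+$'' is a total order on the letters. Indeed, for interior $z$ it compares germs of polynomials, and the property passes to composites. So $Z(b,z)$ is one of the subcomplexes indexed by Berger's complete graph operad, and it is contractible by \cite[Lemma 14.8]{MS}.

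\begin{definition}
$\E_N(k)$ is the space of tuples $(c,z,d^0,\dots,d^N)$ such that

(i) $c\in\C_n(k)$ consists of cubes of the form $c_i(\xi)=a_i+r_i\xi$ with $r_i$ a scalar;

(ii) $z\in F(k)$, and for $i\neq j$ every vector in $c_i(I)-c_j(I)$ is nonzero and makes an angle $<\delta_N$ with $z_{ij}$;

(iii) $d^b\in\Tot(\Delta^\b)\times Z(b,z)\subset\D_n(k)$ for each $b$.

\noindent $\E_N(0)$ is a point.
\end{definition}

Conditions (ii) and (iii) concern pairs of letters and are preserved by composition. So $\E_N$ is a suboperad of $\C_n\times F\times\D_n^{N+1}$.

\begin{proposition}\label{E}
The projections $c:\E_N\to\C_n$ and $d^0:\E_N\to\D_n$ are weak equivalences.
\end{proposition}

\begin{proof}
Let $Y$ be the space of pairs $(c,z)$ satisfying (i) and (ii). By Lemma \ref{proj}, $\E_N(k)\to Y$ is a weak equivalence. Condition (ii) is open, and for fixed $z$ it defines a convex set of parameters $(a_i,r_i)$. This set is nonempty: take small cubes around a configuration close to $z$. A partition of unity now shows that $Y\to F(k)$ is a fiberwise homotopy equivalence. Placing small cubes around the points of a configuration gives a map $\Conf_k(I^\circ)\to Y$ whose composites to $F(k)$ and $\C_n(k)$ are equivalences. This proves the first claim.

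Let $E'$ be the part of $\E_N(k)$ over the interior of $F(k)$. The same argument shows that $E'\to\E_N(k)$ is a weak equivalence. So is the map $\xi:E'\to\Conf_k(\R^n)$ which picks a normalized representative of $z$.

A point of $Z_k$ divides $[0,k]$ into intervals labeled by letters. Let $U_i$ be the union of those labeled $i$, and put $\beta_i=\int_{U_i}\nu$. If the pair $i,j$ has complexity $r'$, there is a polynomial $p_y+\text{constant}$ of degree $r'$ which is $\geq0$ on $U_i$ and $\leq0$ on $U_j$, with one root at each change. Since $U_i$ and $U_j$ have equal measure, $\langle y,\beta_i-\beta_j\rangle>0$. We thus get a map $\beta:\D_n(k)\to\Conf_k(\R^n)$.

Suppose the point lies in $Z(0,z)$, and let $r$ be the index of the first nonzero coordinate of $z_{ij}$. Then $r'\leq r$. If $r'<r$ then $\langle y,z_{ij}\rangle=0$. If $r'=r$ then the $r$-th coordinates of $y$ and $z_{ij}$ have the same sign, namely $(-1)^r$ times the first sign of $\epsilon_0(z_{ij})$. In both cases $\langle y,z_{ij}\rangle\geq0$. It follows that on $E'$ the straight-line homotopy from $\beta d^0$ to $\xi$ stays in $\Conf_k(\R^n)$.

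So $\beta d^0$ is a weak equivalence and $\beta$ is onto on homotopy groups. The source and target of $\beta$ are weakly equivalent by \cite[Theorem 9.1(a)]{MS}. Their homotopy groups are finitely generated abelian groups or pure braid groups, and every surjective endomorphism of such a group is an isomorphism. Hence $\beta$, and so $d^0$, is a weak equivalence.
\end{proof}

\section{Proof of Theorem \ref{compat}(b).}\label{s7}

Fix $N$ and put $G=G([N])$. For nonempty $B\subset[N]$ let $H_B$ be the space of pairs $(g,w)$ with $g\in G(B)$ and $w\in|P([N])_{\leq\tau(g)}|$. Let $T_N$ be the space of families of maps $H_B\to X^B$ compatible with inclusions. We will construct maps of $\E_N$-algebras
\begin{equation}\label{zig}
\Omega^nM(X^\b)\longrightarrow T_N\longleftarrow\Map(G,\Tot(X^\b))\longrightarrow\Tot(X^\b),
\end{equation}
where $\E_N$ acts on the ends through $c$ and $d^0$.

For $g\in G$ and a cube $c_i$, let $gc_i\in G$ be the function $r_i^{-1}g\circ c_i$, normalized. The set $A(\xi)$ for $gc_i$ is the set $A(c_i\xi)$ for $g$. In particular $\tau(gc_i)$ consists of the cells of $\tau(g)$ with slope in $c_i(I^\circ)$.

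Let $e=(c,z,d^0,\dots,d^N)\in\E_N(k)$ and put $A_i=\supp(gc_i)$. If $a\in A_i$ and $a'\in A_j$, then $a$ attains the maximum defining $g$ at some $\xi\in c_i(I)$, and $a'$ attains it at some $\xi'\in c_j(I)$. Adding the two inequalities gives $p_{\xi-\xi'}(a)\geq p_{\xi-\xi'}(a')$. So Lemma \ref{delta} yields:
\begin{equation}\label{concat}
\parbox{0.85\textwidth}{for each $b$ take a word whose shape indexes a cell of $Z(b,z)$, and delete the letters $i$ with $b\notin A_i$; then the concatenation of these words has complexity $\leq n$.}
\end{equation}

In particular $A_1,\dots,A_k$ are admissible. Define the action on $T_N$ by the product
\[
e(y_1,\dots,y_k)(g,w)=\prod_iy_i(gc_i,w),\qquad y_i(gc_i,w)\in X^{A_i}.
\]
This is continuous, because it is given by a single operation on the closed set where the supports lie in a given admissible family. The first map in \eqref{zig} is $\phi\mapsto\ev(\phi;-)$. It is equivariant: for $\phi=c(\phi_1,\dots,\phi_k)$, the cells with slope in $c_i(I^\circ)$ contribute $\ev(\phi_i;gc_i,w)$, and all other cells contribute $\mu$.

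Next we define the action on $\Map(G,\Tot(X^\b))$. Think of a point of $\Delta^S$ as a division of $[0,1]$ into consecutive intervals. Cosimplicial self-maps of $\Delta^\b$ are then the nondecreasing surjections of $[0,1]$. An element $d\in\D_n(k)$ gives $k$ such maps $d_i$: if $d(u)$ is represented by a word $(f,h)$ and points $u_i\in\Delta^{f^{-1}(i)}$, then $d_i(u)=h_{i*}u_i$. Operad composition composes these maps. Since $X^\b$ is unordered, the McClure--Smith action is
\[
d(x_1,\dots,x_k)(u)=\prod_ix_i(d_iu),
\]
where the $i$-th factor is taken on the support of $d_iu$.

Let $u(g)\in\Delta^N$ have as its $b$-th coordinate the volume of $\{\xi\in I^\circ\mid b\in A(\xi)\}$. It depends continuously on $g$, and its support is $\supp g$. Let $J_0(g),\dots,J_N(g)$ be the corresponding intervals. Let $\psi_i=\psi_i(e,g)$ be the nondecreasing surjection of $[0,1]$ which maps $J_b(g)$ onto $J_b(gc_i)$ by the affinely rescaled map $d^b_i$. Since $|J_b(gc_i)|\leq r_i^{-n}|J_b(g)|$, it is well defined and continuous in $(e,g)$. Put
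\[
e(x_1,\dots,x_k)(g)(u)=\prod_ix_i(gc_i)(\psi_iu),\qquad u\in\Delta^S.
\]

We must check that the supports of the $\psi_iu$ are admissible. For $b\in\supp g$, restricting the division $u$ to $J_b(g)$ and rescaling gives a point $u^b\in\Delta^S$, and
\[
\psi_iu=\sum_b|J_b(gc_i)|\,d^b_i(u^b).
\]
The supports of the $u^b$ follow one another in weakly increasing order. So the words representing the points $d^b(u^b)$ can be concatenated over $S$, and \eqref{concat} gives what we need. The formula is an operad action because the maps $\psi_i$ compose in the same way as the $d^b_i$.

The second map in \eqref{zig} sends $x$ to $(g,w)\mapsto x(g)(u(g))$. It is equivariant since $\psi_iu(g)=u(gc_i)$. The third map is evaluation at the function $g=0$, whose support is $\{0\}$. For this function $gc_i=g$ and $\psi_i=d^0_i$, so the third map is equivariant too. It is a homotopy equivalence because $G$ is contractible.

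All of this is compatible with restriction from $N+1$ to $N$. Let $\E=\holim_N\E_N$. By Proposition \ref{E} its maps through $\E_0$ to $\C_n$ and $\D_n$ are weak equivalences. Take the homotopy limit of \eqref{zig}, and project the two constant towers to their initial terms. We get maps of $\E$-algebras
\begin{multline*}
\Omega^nM(X^\b)\xleftarrow{\ \simeq\ }\holim\Omega^nM(X^\b)\longrightarrow\holim T_N\\
\longleftarrow\holim\Map(G,\Tot(X^\b))\xrightarrow{\ \simeq\ }\Tot(X^\b).
\end{multline*}

To treat the two middle maps, let $Q_N$ be the space of compatible families $\Delta^B\to X^B$, $B\subset[N]$. The $H_B$ are contractible by Lemma \ref{H}. They are subcomplexes in a triangulation of $H_{[N]}$, and $H_B\cap H_{B'}=H_{B\cap B'}$. By induction on $B$, the maps $\zeta$ of Lemma \ref{zeta} and $u$ are therefore inverse homotopy equivalences of diagrams. So $\zeta^*:T_N\to Q_N$ is a homotopy equivalence.

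The restriction $\TOT(X^\b)\to\lim Q_N\simeq\holim Q_N$ is a weak equivalence, because $Q_N$ computes the homotopy limit of $X^\b$ over ordered sets of size at most $N+1$ \cite[Lemma 1.2.4.17]{HA}. By Lemma \ref{zeta}, the map from $\Omega^nM(X^\b)$ to $\lim Q_N$ is homotopic to the restriction of $\Theta$. It is thus a weak equivalence by part (a). The map from $\Tot(X^\b)$, viewed as the constant functions on $G$, is composition with $u\zeta$. It is homotopic to restriction, which is a weak equivalence when $X^\b$ is Reedy fibrant.\qed

\section{General $\Xi^n$-algebras.}\label{s8}

One would like to have Theorem \ref{compat}(a) for all $\Xi^n$-algebras, perhaps with another mapping space in place of $M$. This is impossible. Call $X^\b$ \emph{$n$-reduced} if $X^S$ is a point for $|S|\leq n$.

\begin{theorem}\label{nogo}
Let $n\geq3$. There is no functor $\Phi$ from $n$-reduced $\Xi^n$-algebras to pointed spaces which preserves weak equivalences and homotopy fiber sequences, and for which $\Omega^n\Phi$ is naturally weakly equivalent to $\TOT$.
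\end{theorem}

This rules out the space of derived maps out of a fixed object, formed in $\Xi^n$-algebras or after restriction to any colored operad. It does not conflict with \cite{May}, since the bar construction does not preserve fiber sequences. For $n=3$ it shows that the double delooping obtained from the underlying $\Xi^2$-algebra is the best possible. For $n\geq4$ we do not determine whether $j$-fold deloopings of this kind exist when $2<j<n$.

The reason for the theorem is that the analog of the associative law would have to contain indecomposable operations of unbounded arity. In the rest of this section we construct these operations.

A \emph{gap} in a shape is the part strictly between two consecutive occurrences of some letter $a$. A \emph{loose cut} (for $a$) is a division of such a gap into two nonempty consecutive parts with no letter in common. A set $J$ of letters is \emph{mergeable} if it has at least two elements, is not the whole alphabet, and identifying its elements gives a word of complexity $\leq n$. If $\alpha$ and $\beta$ have complexity $\leq n$ and at least two letters each, the letters of $\beta$ are mergeable in $\alpha\circ_a\beta$.

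\begin{lemma}\label{insert}
Suppose every pair of letters in a word has complexity exactly $n$. Insert one more occurrence of a letter $a$, keeping the complexity $\leq n$. Then either the shape is unchanged or $a$ was inserted at a loose cut for $a$.
\end{lemma}

\begin{proof}
Suppose that, ignoring bars, the new letter is not next to an $a$. If it lies before the first or after the last $a$, it raises the complexity of $a$ with an adjacent letter. If it lies in a gap, it raises the complexity of $a$ with any letter that occurs in the gap on both sides of it.
\end{proof}

Let $s_2$ be the alternating shape of length $n+1$ in two letters. A \emph{doubling} of a shape replaces the occurrences of one letter by alternating strings in two letters $x,z$, subject to three conditions. Each string contains both letters, each begins with the letter that ends the previous one, and the pair $x,z$ has complexity $n$. A doubling increases the length by $n$.

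\begin{lemma}\label{words}
For $n\geq3$ there are shapes $f_k$ and $s_k$ in $k$ letters, $k\geq3$, such that:

{\rm(a)} in both, every pair has complexity $n$ and every letter occurs at most $n+1$ times;

{\rm(b)} $f_k$ is a doubling of $s_{k-1}$, and $\{x,z\}$ is its only mergeable set;

{\rm(c)} $f_k$ has exactly one loose cut, say for $y$, and inserting $y$ there gives $s_k$;

{\rm(d)} $s_k$ has no loose cut and no mergeable set.

\noindent In particular $s_k$ has length $(n+1)(k-1)$.
\end{lemma}

\begin{proof}
Call an occurrence \emph{flanked} if it lies between two equal letters. We also prove that $s_k$ has a letter with $n-1$ occurrences, exactly two of them flanked, such that one of the two flanking letters occurs at most $n$ times.

Let $\pi$ be the last $2n-6$ letters of $\cdots1232\,1232$, and put
\[
f_3=\pi\,1213123,\qquad s_3=\pi\,12131323.
\]
All pairs have complexity $n$, and $f_3$ is a doubling of $s_2$ with $\{x,z\}=\{1,2\}$. The gaps of length greater than one are among $232$, $212$, $2121$, $131$, $1313$, except for the final gap $12$ of $f_3$. Identifying $2$ with $3$ gives complexity $n+2$, identifying $1$ with $3$ gives $2n-2>n$, and identifying $1$ with $2$ in $s_3$ gives $n+2$. The letter $2$ has the extra property, since $1$ and $3$ occur at most $n$ times.

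Let $k\geq4$. Let $x$ be the special letter of $s_{k-1}$, with a flanked occurrence $yxy$ where $y$ occurs at most $n$ times. Replace the other flanked occurrence by $xzx$. Replace every remaining occurrence by $xz$ or $zx$, in the unique way that gives a doubling $f_k$. Obtain $s_k$ by inserting $y$ in the middle of the two-letter string which came from $yxy$. In $s_k$ the letter $x$ occurs $n$ times and $y$ at most $n+1$ times. The letter $z$ occurs $n-1$ times and is flanked only in $xzx$ and $yzy$. So $z$ has the extra property.

We now find the loose cuts of $f_k$. A gap of $x$ or $z$ is a single letter, an old gap of $x$, or an old gap of $x$ enclosed by two equal letters. None of these has a loose cut. In a gap of any other letter, only a cut inside a two-letter string can be loose. Write the old gap as $\alpha x\beta$ accordingly. If $\beta$ is nonempty, then $\alpha x$ and $\beta$ share a letter. Since each string contains both $x$ and $z$, the new cut is then not loose. The same holds if $\alpha$ is nonempty. So the old occurrence was flanked, and (c) follows. Insertion at a loose cut leaves all pair complexities unchanged, which gives (a). The new gaps of $y$ are single letters, and any gap containing the new $y$ contains $yxy$ or $yzy$. Hence $s_k$ has no loose cut.

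Finally, deleting either $x$ or $z$ from $f_k$ gives a word of shape $s_{k-1}$. If $J$ is mergeable in $f_k$, each of $J\setminus\{x\}$ and $J\setminus\{z\}$ must therefore have size $\leq1$ or $k-1$. Since $k\geq4$, this forces $J=\{x,z\}$. A set which is mergeable in $s_k$ is mergeable in $f_k$. But identifying $x$ and $z$ in $s_k$ gives complexity $n+2$ with $y$.
\end{proof}

\section{Proof of Theorem \ref{nogo}.}\label{s9}

Suppose $\Phi$ exists. In this section cosimplicial vector spaces are over $\F$ and vanish below degree $n$, and $H^*$ is the cohomology of the associated cochain complex. All words have complexity $\leq n$.

\medskip\noindent\textbf{Obstructions.}
A \emph{linear algebra} is a cosimplicial vector space $L$ on which words with at least one letter act multilinearly, compatibly with renaming and substitution. Words in one letter act by the cosimplicial maps, and we call the other operations \emph{products}. The underlying cosimplicial set is an $n$-reduced $\Xi^n$-algebra $1+L$, in which a word $\alpha$ acts by
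\[
(x_1,\dots,x_k)\mapsto\sum_{J\neq\emptyset}(\alpha|J)\bigl((x_i)_{i\in J}\bigr).
\]
Here $\alpha|J$ retains only the letters in $J$. If $K$ has zero products then $1+K$ is an abelian group object, and its degreewise classifying spaces $B^pK$ are again algebras. The hypotheses on $\Phi$ give bijections, natural in $K$,
\[
\pi_0\Phi(B^pK)\cong\pi_n\Phi(B^{n+p}K)\cong\pi_0\TOT(B^{n+p}K)\cong H^{n+p}(K).
\]

Call a cosimplicial subspace $K\subset L$ \emph{central} if every product with an input in $K$ is zero. Then $1+K$ acts freely on $1+L$ by addition. The Borel construction is equivalent to $1+L/K$ and maps to $BK$ with fiber $1+L$. So each element of $\pi_0\Phi(1+L/K)$ has an \emph{obstruction} in $H^{n+1}(K)$, which vanishes exactly when the element lifts to $\pi_0\Phi(1+L)$. Obstructions are natural for maps of central extensions. In particular they are additive under Baer sum.

Let $U^S$ have as basis the $(n+1)$-element subsets of $S$; a map which is not injective on a subset sends it to zero. Let $e$ be the generator of $U^n$. Let $V\subset U$ be generated by $\sum_id^ie$, and put $\bar U=U/V$. The normalization of $U$ is $\F\xrightarrow{1}\F$ in degrees $n$ and $n+1$. Write $C^\b$ for simplicial cochains and $\Lambda$ for the union of all facets except the zeroth. By the Dold--Kan theorem,
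\[
U\cong C^\b(\Delta^{n+1},\Lambda),\qquad V\cong C^\b(\Delta^{n+1},\partial),\qquad\bar U\cong C^\b(\Delta^n,\partial).
\]
Put $D=C^\b(\Delta^{n+2},\Lambda)$. It is acyclic, and restriction to the zeroth facet is a map $D\to V$.

Let $\iota$ be the nonzero element of $\pi_0\Phi(1+\bar U)=H^n(\bar U)$. By the obstruction of a central extension of $\bar U$ we mean that of $\iota$. The extension $U$, with zero products, has obstruction $1\in H^{n+1}(V)=\F$, because $H^n(U)=0$.

\medskip\noindent\textbf{Products defined by words.}
A \emph{repetition} in a word is a pair of adjacent equal letters with no bar between them. A word is \emph{tight} if it has no repetition and each letter occurs $n+1$ times. We consider words up to renaming, and write $\alpha^*$ for the characteristic function of $\alpha$.

A map into $C^\b(\Delta^m)$ is determined by an arbitrary functional in degree $m$, and $U$ is generated by $e$ subject to $s^ie=0$. So a natural symmetric $k$-fold product on $U$ with values in $C^\b(\Delta^m)$ is the same as a function $\lambda$ on tight words with $k$ letters and $m$ bars. To evaluate the functional on a word and basis elements, keep the selected occurrences and apply $\lambda$, taking the value $0$ if there is a repetition. The product lands in $V$ (for $m=n+1$) if $\lambda$ vanishes on words with an empty block. It lands in $D$ (for $m=n+2$) if $\lambda$ vanishes on words with an empty block other than the first.

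Let $\beta$ be a word without repetition in which one letter occurs $n+2$ times and the others $n+1$ times. Define $\delta\lambda(\beta)$ to be the sum of $\lambda$ over the deletions of one occurrence of that letter. This is the value when the corresponding input is the generator of $V$. So the product factors through $\bar U$ exactly when $\delta\lambda=0$.

A \emph{barring} $\hat s$ of a shape $s$ is a tight word obtained from $s$ by repeatedly replacing a letter $a$ by $a|a$. The stretch which replaces one occurrence in $s$ is a \emph{run}. We write $\hat s+\rho$ for the result of one further replacement in the run $\rho$. Each $s_k$, $k\geq2$, has a barring, and every such barring has $n+1$ bars.

The length of a word without repetition is at most the length of its shape plus its number of bars. Equality holds exactly when every bar lies between equal letters. Together with Lemmas \ref{insert} and \ref{words}(d), this shows:
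\begin{equation}\label{max}
\parbox{0.85\textwidth}{inserting further occurrences of the letters into $\hat s_k$ or $\hat s_k+\rho$ never gives a word of complexity $\leq n$ without repetition.}
\end{equation}

In particular $\delta\hat s_k^*=0$. Let $E(\hat s_k)=\bar U\oplus V$ have $V$ central, with $\hat s_k^*$ as its $k$-fold product and all other products zero. Iterated products vanish, and so do the products given by composite words, since $s_k$ has no mergeable set. So this is a linear algebra. Let $c(\hat s_k)\in\F$ be its obstruction.

For a run $\rho$ of $\hat s=\hat s_k$, consider the words obtained by inserting one bar immediately to the left of $\rho$ or of an earlier run. Let $\ell(\hat s,\rho)$ be the sum of their characteristic functions. It defines a product with values in $D$, whose image in $V$ is $\hat s^*$. We claim that
\begin{equation}\label{slide}
\delta\ell(\hat s,\rho)=(\hat s+\rho)^*.
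\end{equation}
Suppose a deletion from $\beta$ gives one of these words. By Lemma \ref{insert}, $\beta$ has shape $s_k$, and by the length count all its bars lie between equal letters. So $\beta=\hat s+\rho'$ for some run $\rho'$, and the deleted letter is the first or last of that run. These two deletions leave the extra bar just to the left and just to the right of $\rho'$. Their contributions add to $1$ exactly when $\rho'=\rho$.

\begin{lemma}\label{ck}
$c(\hat s_k)=1$ for every $k\geq2$ and every barring.
\end{lemma}

\begin{proof}
\emph{Step 1: the obstruction does not depend on the barring.}
Any two barrings are joined by a chain in which neighbors satisfy $\hat s+\rho=\hat s'+\rho'$. By \eqref{slide}, the function $\ell(\hat s,\rho)+\ell(\hat s',\rho')$ then defines a central extension $\bar U\oplus D$. Its obstruction is zero because $D$ is acyclic. Its pushout along $D\to V$ is the Baer sum of $E(\hat s)$ and $E(\hat s')$. So we may write $c_k=c(\hat s_k)$.

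\emph{Step 2: $c_2=1$.}
Let $U(\hat s_2)$ be $U$ with the binary product $\hat s_2^*$, valued in $V\subset U$. It is the Baer sum of $U$ and $E(\hat s_2)$, so its obstruction is $1+c_2$. It suffices to find a section of $1+U(\hat s_2)\to1+\bar U$ for the barring
\[
\hat s_2=a|ab|b|ba|ab|ba|\cdots.
\]
For $y=\sum y_id^ie\in\bar U^{n+1}$ put $Q(y)=(y_0+y_1)(1+y_1+y_2)$. This is well defined, and $Q(d^ie)$ is $1$ for $i=0$ and $0$ otherwise. So $Q$ determines a cosimplicial section $\bar U\to U=C^\b(\Delta^{n+1},\Lambda)$, which is not linear.

Let $Q'$ be the bilinear form associated to $Q$. Expanding $Q(\sum h_{i*}x_i)$ shows that the section is a map of algebras provided that $Q'(h_{a*}e,h_{b*}e)=\hat s_2^*(\alpha)$ for every tight word $\alpha$ in letters $a,b$ with $n+1$ bars. The left side is $1$ exactly when $h_a$ and $h_b$ are injective and omit two different elements of $\{0,1,2\}$. In that case $n$ blocks contain both letters, so the letter cannot change across a bar. This excludes the omitted pairs $\{0,1\}$ and $\{1,2\}$. For the pair $\{0,2\}$ it leaves exactly the word $\hat s_2$.

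By Step 1, $\iota$ now lifts to $\pi_0\Phi(1+U(\hat s_2))$ for every barring $\hat s_2$.

\emph{Step 3: $c_k=c_{k-1}$ for $k\geq3$.}
Choose a barring $\hat s_k$ in which the run of the inserted letter $y$ has no bar, and let $\rho$ be another run of $y$. Deleting the inserted $y$ from $\hat s_k+\rho$ gives a barring $\hat f$ of $f_k$. By the length count, an insertion into $\hat f$ which creates no repetition changes the shape. So Lemmas \ref{insert} and \ref{words}(c) give $\delta\hat f^*=(\hat s_k+\rho)^*$. Hence
\[
\lambda=\hat f^*+\ell(\hat s_k,\rho)\quad\text{satisfies}\quad\delta\lambda=0.
\]

Identify $x$ and $z$ in $\hat f$ to one letter and remove the repetitions; call the result $\alpha$. Since $f_k$ is a doubling, $\hat f$ is obtained by substituting a barring $\hat s_2$ for this letter. The letter therefore occurs $n+2$ times in $\alpha$. It has at most $n+1$ runs, so $\alpha=\hat s_{k-1}+\rho'$ for some barring and some run. Put $\lambda'=\ell(\hat s_{k-1},\rho')$, so that $\delta\lambda'=\alpha^*$.

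Let $L=U\oplus D$ with $D$ central. Give it the sum of the products $\hat s_2^*$, valued in $V\subset U$, and $\lambda'$ and $\lambda$, valued in $D$. We check compatibility with a substitution $\alpha'\circ_a\beta'$ in which both words have at least two letters. By naturality we may take all inputs to be $e$ and assume that $\alpha'$ has no repetition. The component in $U$ is zero on both sides. For the component in $D$ we compare the defining functionals, so $\alpha'$ has $n+2$ bars.

The composite word has a mergeable set. By Lemma \ref{words}, its value is therefore nonzero exactly when it is $\hat f$, and then the letters of $\beta'$ are $x$ and $z$. In that case $\alpha'$ contains $\alpha$, so by \eqref{max} we have $(\alpha',\beta')=(\alpha,\hat s_2)$. In the iterated product, the only possible contribution is $\lambda'$ applied with the input $a$ in $V$. This is a sum of values of $\delta\lambda'=\alpha^*$ on subwords of $\alpha'$. By \eqref{max} it vanishes unless $\alpha'=\alpha$, and then it equals $\hat s_2^*(\beta')$. The two sides agree.

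So $L$ is a central extension of $U(\hat s_2)$ by $D$, and a lift of $\iota$ has obstruction zero in it. Its pushout along $D\to V$ is the pullback of the Baer sum of $E(\hat s_{k-1})$ and $E(\hat s_k)$. Hence $c_{k-1}+c_k=0$.
\end{proof}

To finish, let $R=\prod_{k\geq2}\F$. Since each $V^S$ is finite-dimensional, $V\otimes R=\prod_{k\geq2}V$. The fiber product of the $E(\hat s_k)$ over $\bar U$ is thus a central extension by $V\otimes R$, whose $k$-fold product lands in the $k$-th factor. By Lemma \ref{ck} its obstruction is $(1,1,\dots)\in H^{n+1}(V\otimes R)=R$. Choose a linear map $\chi:R\to\F$ which vanishes on finitely supported sequences and sends $(1,1,\dots)$ to $1$. The pushout along $\chi$ has obstruction $1$. But this pushout is $\bar U\oplus V$ with all products zero, so it splits. This contradiction proves Theorem \ref{nogo}.\qed

\end{document}
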